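\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lsp}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Diagonal-preserving isomorphisms act entrywise]{Diagonal-preserving isomorphisms of Leavitt path algebras act entrywise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Leavitt path algebra is an algebra of matrices of Laurent polynomials, and every diagonal-preserving ring isomorphism acts on these matrices one entry at a time. This gives a short proof of the theorem of Brown, Clark and an Huef that such an isomorphism exists exactly when the graph groupoids are isomorphic.
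\end{abstract}

\maketitle

\section{Introduction}

Brown, Clark and an Huef prove that, over an integral domain $R$, the Leavitt path algebras $L_R(E)$ and $L_R(F)$ of two row-finite graphs with no sources admit a diagonal-preserving ring $*$-isomorphism precisely when the graph groupoids $G_E$ and $G_F$ are topologically isomorphic \cite[Theorem~6.2]{BCaH}. Here we give a short and elementary proof of their theorem. Like the proofs in \cite{CR, Ste}, ours shows that the isomorphism need not be assumed to preserve the involution.

The earlier proofs rebuild the groupoid from the normalizers of the diagonal. In \cite{BCaH}, which adapts the $C^*$-algebraic arguments of \cite{Ren, BCW}, the normalizers are shown to act on the infinite-path space. An algebraic Weyl groupoid is built from this action and identified with $G_E$, with separate arguments for isolated and non-isolated paths. Ara, Bosa, Hazrat and Sims \cite{ABHS} and Carlsen and Rout \cite{CR} use groupoids of germs of normalizers for larger classes of ample groupoids. The simplest earlier proof that we know is Steinberg's \cite[Theorem~5.7]{Ste}. He proves that the normalizers form an inverse semigroup, that they are supported on bisections, and that a quotient of this semigroup is the semigroup of compact open bisections; he then appeals to the reconstruction of an ample groupoid from the latter. Ultrafilters of normalizers are used in \cite{ACC}. The recent theorems of \cite{BJK, BCLN} take a suitable semigroup as part of the data, so to apply them here one must first show that the semigroup is preserved.

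Our proof uses no normalizers, germs or inverse semigroups, constructs no auxiliary groupoid, and treats all infinite paths alike. We regard $f\in L_R(E)$ as the matrix, indexed by infinite paths, with entries
\[
f[x,y]=\sum_{k\in\Z}f(x,k,y)\,t^k\in R[t,t\inv].
\]
The key observation is that the diagonal detects whether a given entry is zero. It follows that a diagonal-preserving isomorphism $\pi$ relabels the rows and columns by a bijection $\kappa$ and then acts on each entry separately (Proposition~\ref{prop:entrywise}). Since $t^kt^{-k}=1$, an entry $t^k$ in position $(x,y)$ is sent to a unit of $R[t,t\inv]$, and so to a monomial $ut^l$. The isomorphism of groupoids is
\[
(x,k,y)\mapsto(\kappa(x),l,\kappa(y)).
\]

Several ingredients come from earlier work. The bijection $\kappa$ is the one given by Stone duality, as in \cite[\S5]{BCaH}; we include a direct proof of the little that we need. That the units of $R[t,t\inv]$ are monomials is the first case of Higman's theorem on group rings \cite{Hig}. Triviality of units is also the decisive input in \cite{CR, Ste}, where it is used to show that normalizers are supported on bisections, and a comparison of extreme degrees plays this role in \cite[\S3]{BCaH}. Our matrices are a version of the familiar description of the algebra of a transitive discrete groupoid as matrices over a group ring. The spaces of entries are closely related to the isotropy modules of Exel and Pitts \cite{EP}, which Dokuchaev, Exel and Pinedo study in the algebraic setting \cite{DEP}. Our contribution is to read the groupoid isomorphism directly from the entries. We do not claim the full generality of \cite{CR, Ste}.

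The only results that we quote in the proof are the standard descriptions of $G_E$ and $L_R(E)$ recalled in \S\ref{sec-prelim}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Directed graphs and their groupoids}

Our conventions are those of \cite{BCaH}. A graph $E=(E^0,E^1,r,s)$ is countable, and it is row-finite with no sources if $0<|r\inv(v)|<\infty$ for every vertex $v$. Consecutive edges of a path $\mu_1\mu_2\cdots$ satisfy $s(\mu_i)=r(\mu_{i+1})$, vertices count as paths of length $0$, and $E^\infty$ is the set of infinite paths. For finite paths $\mu,\nu$ with $s(\mu)=s(\nu)$, put
\[
Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z): z\in E^\infty,\ r(z)=s(\mu)\}.
\]
The \emph{graph groupoid} $G_E\subset E^\infty\times\Z\times E^\infty$ is the union of these sets. Its operations are
\[
(x,k,y)(y,m,z)=(x,k+m,z)\quad\text{and}\quad(x,k,y)\inv=(y,-k,x).
\]
We identify $x\in E^\infty$ with the unit $(x,0,x)$, so that $r(x,k,y)=x$ and $s(x,k,y)=y$. The sets $Z(\mu,\nu)$ are a basis of compact open sets for a topology in which $G_E$ is a Hausdorff topological groupoid \cite[\S2]{KPRR}. The sets $Z(\mu,\mu)$ are a basis for the open subset $E^\infty$. Note that $r$ is injective on each $Z(\mu,\nu)$.

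If $Z(\mu,\nu)$ meets $Z(\beta,\gamma)$ and $|\beta|\geq|\mu|$, then $(\beta,\gamma)=(\mu\tau,\nu\tau)$ for some path $\tau$. So two basic sets are either nested or disjoint, and every compact open set is a finite disjoint union of basic sets.

\subsection{Leavitt path algebras as Steinberg algebras}

Let $R$ be a commutative ring with identity and with an involution $c\mapsto\overline c$, which may be trivial. The \emph{Steinberg algebra} $A_R(G_E)$ consists of the locally constant functions $f:G_E\to R$ for which $\supp(f)=\{g:f(g)\neq0\}$ is compact. Its product and involution are
\[
(fh)(g)=\sum_{g_1g_2=g}f(g_1)h(g_2)\quad\text{and}\quad f^*(g)=\overline{f(g\inv)}.
\]
By the previous paragraph, it is spanned by the characteristic functions $\one_{Z(\mu,\nu)}$.

The Leavitt path algebra $L_R(E)$ is spanned by elements $s_\mu s_{\nu^*}$, and $s_\mu s_{\nu^*}\mapsto\one_{Z(\mu,\nu)}$ extends to a $*$-algebra isomorphism of $L_R(E)$ onto $A_R(G_E)$ \cite[Example~3.2]{CS}. As in \cite{BCaH}, we identify the two algebras. The \emph{diagonal} $D(E)=\lsp_R\{s_\mu s_{\mu^*}\}$ then consists of the functions in $L_R(E)$ that vanish off $E^\infty$, and its multiplication is pointwise.

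\section{Matrices of Laurent polynomials}\label{sec-matrices}

In this section and the next, graphs are row-finite with no sources, and $R$ is an integral domain with identity.

For $f\in L_R(E)$ and $x,y\in E^\infty$, define
\[
f[x,y]=\sum_{k\,:\,(x,k,y)\in G_E}f(x,k,y)\,t^k.
\]
Since $\supp(f)$ is covered by finitely many basic sets, it has only finitely many elements with range $x$. Thus each entry $f[x,y]$ lies in $R[t,t\inv]$, and each row has finitely many nonzero entries. The convolution formula says that
\begin{equation}\label{eq:product}
(fh)[x,z]=\sum_{y\in E^\infty}f[x,y]\,h[y,z].
\end{equation}
An element $d\in D(E)$ gives the diagonal matrix with entries $d[x,x]=d(x)\in R$. The entries that occur in position $(x,y)$ form the additive group
\[
M_E(x,y)=\{f[x,y]:f\in L_R(E)\}.
\]

\begin{lemma}\label{lem:entries}
Let $x,y\in E^\infty$.
\begin{enumerate}
\item\label{it:row} We have $M_E(x,y)=\lsp_R\{t^k:(x,k,y)\in G_E\}$. Each of its elements equals $f[x,y]$ for some $f$ such that $f[x,w]=0$ for all $w\neq y$.
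\item\label{it:zero} For $f\in L_R(E)$, we have $f[x,y]=0$ if and only if $\one_Uf\one_V=0$ for some compact open $U,V\subset E^\infty$ with $x\in U$ and $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:row} If $Z$ is a basic set containing $(x,k,y)$, then row $x$ of $\one_Z$ has $t^k$ in column $y$ and zeros elsewhere, because $r$ is injective on $Z$. Now take linear combinations.

\eqref{it:zero} Let $C=\{(v,w):f[v,w]\neq0\}$. By \eqref{eq:product}, $\one_Uf\one_V=0$ if and only if $U\times V$ misses $C$. But $C$ is the image of the compact set $\supp(f)$ under the continuous map $(r,s)$, so it is closed in $E^\infty\times E^\infty$. Hence $(x,y)\notin C$ if and only if some such neighbourhood $U\times V$ of $(x,y)$ misses $C$.
\end{proof}

\section{The action of an isomorphism on entries}\label{sec-entrywise}

Fix a ring isomorphism $\pi:L_R(E)\to L_R(F)$ with $\pi(D(E))=D(F)$. Since $0$ and $1$ are the only idempotents of $R$, the idempotents of each diagonal are the characteristic functions of compact open sets. So the formula $\pi(\one_U)=\one_{U'}$ defines a bijection $U\mapsto U'$ from the compact open subsets of $E^\infty$ to those of $F^\infty$.

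\begin{lemma}\label{lem:kappa}
There is a unique bijection $\kappa:E^\infty\to F^\infty$ such that $x\in U$ if and only if $\kappa(x)\in U'$, for all $x\in E^\infty$ and all compact open $U\subset E^\infty$.
\end{lemma}

\begin{proof}
We have $(U\cap V)'=U'\cap V'$, and $U'$ is empty only when $U$ is. So for fixed $x$, the compact sets $U'$ with $x\in U$ have the finite intersection property. Let $\kappa(x)$ be a point common to all of them. If $x\notin V$, choose $U\ni x$ disjoint from $V$. Then $U'\cap V'=\emptyset$, and so $\kappa(x)\notin V'$. This proves the equivalence. Compact open sets separate points in both spaces, so the equivalence determines each of $x$ and $\kappa(x)$ from the other. The same argument applied to $\pi\inv$ shows that $\kappa$ is onto.
\end{proof}

\begin{prop}\label{prop:entrywise}
For all $x,y\in E^\infty$ there is an additive bijection $\pi_{x,y}:M_E(x,y)\to M_F(\kappa(x),\kappa(y))$ such that
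\begin{equation}\label{eq:entrywise}
\pi(f)[\kappa(x),\kappa(y)]=\pi_{x,y}(f[x,y])\quad\text{for all $f\in L_R(E)$.}
\end{equation}
These maps have the following properties.
\begin{enumerate}
\item\label{it:mult} $\pi_{x,z}(ab)=\pi_{x,y}(a)\,\pi_{y,z}(b)$ for $a\in M_E(x,y)$ and $b\in M_E(y,z)$.
\item\label{it:scalars} $\pi_{x,x}(1)=1$ and $\pi_{x,x}(R)=R$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\pi(\one_Uf\one_V)=\one_{U'}\pi(f)\one_{V'}$. So Lemmas~\ref{lem:entries}\eqref{it:zero} and~\ref{lem:kappa} give
\[
f[x,y]=0\quad\Longleftrightarrow\quad\pi(f)[\kappa(x),\kappa(y)]=0.
\]
Thus the additive maps $f\mapsto f[x,y]$ and $f\mapsto\pi(f)[\kappa(x),\kappa(y)]$ have the same kernel, and \eqref{eq:entrywise} defines an additive bijection between their images.

For \eqref{it:mult}, choose $f$ and $h$ with $f[x,y]=a$ and $h[y,z]=b$. By Lemma~\ref{lem:entries}\eqref{it:row} we can arrange that row $x$ of $f$ vanishes outside column $y$. By \eqref{eq:entrywise}, row $\kappa(x)$ of $\pi(f)$ then vanishes outside column $\kappa(y)$. Now \eqref{eq:product} gives $(fh)[x,z]=ab$ and
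\[
\pi_{x,z}(ab)=\big(\pi(f)\pi(h)\big)[\kappa(x),\kappa(z)]=\pi_{x,y}(a)\,\pi_{y,z}(b).
\]

For \eqref{it:scalars}, put $y=x$ in \eqref{eq:entrywise}. Taking $f=\one_U$ with $x\in U$ gives $\pi_{x,x}(1)=1$. Letting $f$ run through $D(E)$, so that $\pi(f)$ runs through $D(F)$, gives $\pi_{x,x}(R)=R$.
\end{proof}

\section{The main theorem}\label{sec-main}

The equivalence of \eqref{main-star} and \eqref{main-groupoid} below is \cite[Theorem~6.2]{BCaH}. Condition \eqref{main-ring} was added in \cite{CR}.

\begin{thm}\label{thm:main}
Suppose that $R$ is an integral domain with identity and that the directed graphs $E$ and $F$ are row-finite and have no sources. Then these conditions are equivalent:
\begin{enumerate}
\item\label{main-star} some ring $*$-isomorphism of $L_R(E)$ onto $L_R(F)$ maps $D(E)$ onto $D(F)$;
\item\label{main-ring} some ring isomorphism of $L_R(E)$ onto $L_R(F)$ maps $D(E)$ onto $D(F)$;
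\item\label{main-groupoid} $G_E$ and $G_F$ are isomorphic as topological groupoids.
\end{enumerate}
\end{thm}

\begin{proof}
An isomorphism $\Omega:G_E\to G_F$ of topological groupoids maps units onto units, and so $f\mapsto f\circ\Omega\inv$ is a $*$-algebra isomorphism taking $D(E)$ onto $D(F)$. Thus \eqref{main-groupoid} implies \eqref{main-star}, which trivially implies \eqref{main-ring}.

Let $\pi$ be as in \eqref{main-ring}, and let $\kappa$ and $\pi_{x,y}$ be as in \S\ref{sec-entrywise}. For $(x,k,y)\in G_E$, Proposition~\ref{prop:entrywise} gives
\[
\pi_{x,y}(t^k)\,\pi_{y,x}(t^{-k})=\pi_{x,x}(1)=1.
\]
Over an integral domain, the difference between the highest and lowest exponents of a product of nonzero Laurent polynomials is the sum of the differences for the factors. Hence
\begin{equation}\label{eq:monomial}
\pi_{x,y}(t^k)=ut^l
\end{equation}
for a unique $l\in\Z$ and a unique unit $u$ of $R$. Since $ut^l\in M_F(\kappa(x),\kappa(y))$, we can define $\Omega:G_E\to G_F$ by
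\[
\Omega(x,k,y)=(\kappa(x),l,\kappa(y)).
\]
The identity $\pi_{x,z}(t^{k+m})=\pi_{x,y}(t^k)\,\pi_{y,z}(t^m)$ shows that $\Omega$ is a homomorphism.

To see that $\Omega$ is bijective, let $\Omega':G_F\to G_E$ be the homomorphism obtained in the same way from $\pi\inv$. It is built from $\kappa\inv$ and the maps $\pi_{x,y}\inv$. By \eqref{eq:monomial} and Proposition~\ref{prop:entrywise},
\[
\pi_{x,y}(Rt^k)=\pi_{x,x}(R)\,ut^l=Rt^l.
\]
So $\pi_{x,y}\inv(t^l)\in Rt^k$, which means that $\Omega'(\Omega(x,k,y))=(x,k,y)$. By symmetry, $\Omega'=\Omega\inv$.

Finally, let $Z=Z(\mu,\nu)$. The nonzero entries of $\one_Z$ are the monomials $\one_Z[x,y]=t^k$ with $(x,k,y)\in Z$. So \eqref{eq:entrywise} and \eqref{eq:monomial} give
\[
\Omega(Z)=\supp(\pi(\one_Z)),
\]
which is open. Thus $\Omega$ is an open map. By symmetry so is $\Omega\inv$, and \eqref{main-groupoid} follows.
\end{proof}

The proof also yields a formula for $\pi$. Cordeiro obtains such a formula for more general groupoids by a different method \cite[Theorem~3.42]{Cor}.

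\begin{cor}
Let $\pi$ be as in Theorem~\ref{thm:main}\eqref{main-ring}, and let $\Omega$ be the isomorphism constructed above. Then there are ring automorphisms $\theta_x$ of $R$, for $x\in E^\infty$, and units $u_g$ of $R$, for $g\in G_E$, such that
\[
\pi(f)(\Omega(g))=\theta_{r(g)}(f(g))\,u_g\quad\text{for all $f\in L_R(E)$ and $g\in G_E$.}
\]
\end{cor}

\begin{proof}
Let $\theta_x=\pi_{x,x}|_R$, and for $g=(x,k,y)$ let $u_g$ be the unit in \eqref{eq:monomial}. Then $\pi_{x,y}(ct^k)=\theta_x(c)u_gt^l$ for $c\in R$. Since $\Omega$ is injective, the result follows by comparing coefficients in \eqref{eq:entrywise}.
\end{proof}

\begin{remark}
We used only two properties of $R$: its idempotents are $0$ and $1$, and every unit of $R[t,t\inv]$ is a monomial. Both hold for every reduced indecomposable commutative ring \cite[\S2.1]{Ste}. So the same proof gives Theorem~\ref{thm:main} for these rings, for which it is due to Steinberg \cite{Ste}.
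\end{remark}

\end{document}
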